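# Space-time large deviations for continuum birth-and-death processes: general interactions and the limits of the entropy formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a space-time large deviation principle for spatial birth-and-death dynamics whose birth rate is bounded but may vanish, be discontinuous and have infinite range. It covers hard spheres and regular pair potentials that are non-negative or have a hard core, at every activity and temperature. For finite range we determine exactly which admissible initial configurations satisfy the principle. The Hellinger formula for the time marginals extends to the Gibbsian rates in this class. The natural further extensions are false: the entropy rate function fails for a superstable pair potential, and also for a bounded, continuous, strictly positive Papangelou intensity of finite range.

## 1. Introduction

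We consider Markov processes of point configurations in $\mathbb R^d$ with formal generator
$$
\mathscr Lf(\eta)=\int b(x,\eta)\big(f(\eta+\delta_x)-f(\eta)\big)\,dx+\sum_{x\in\eta}\big(f(\eta-\delta_x)-f(\eta)\big).
$$
If $b$ is the Papangelou intensity of a Gibbs point process, this is its Glauber dynamics. We ask how unlikely it is that the process displays prescribed statistics throughout a large space-time box.

For lattice systems this question was answered by Dai Pra [DP93]. The first continuum result is due to Jahnel, Köppl, Steenbeck and Zass [JKSZ]. They treat the area interaction in boxes of side length and duration $n$, started with $o(n^{d+1})$ particles in the box. Their proof uses that $b$ is continuous, has finite range, and is bounded above and away from zero. They also express the cost of a time marginal as a Hellinger distance, a continuum form of conjectures from [DP94, Ha96].

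The static theory is much more general. Building on [GZ93], Georgii [Ge94] proved the large deviation principle for all superstable regular pair potentials, with free or periodic boundary conditions. It is natural to ask how much of this generality survives for the dynamics.

**Main contributions.** First, we remove the lower bound on $b$ and the finite range, and we require continuity only almost everywhere (Theorem 2.1). The lower bound is replaced by the condition that deleting particles lowers $b$ by at most a constant factor. The side length and duration of the box may diverge at unrelated speeds.

Second, we allow any initial configuration whose local density is subexponential in the duration on most of the box. For finite range this condition is necessary (Theorem 2.2).

Third, we extend the Hellinger formula, using time reversal (Theorem 2.3).

Fourth, we show that the entropy formula does not extend to Georgii's class, and that the deletion condition cannot be omitted (Theorem 2.4). In both examples, energy arrives from infinity along a tree and is dissipated at its leaves. A failure of energy conservation also defeats the predicted rate function in kinetic models, see Heydecker [He21] and the related work [BBBC21].

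From [JKSZ] we use the setting and the basic facts listed in Section 4.1. We also borrow two ideas from there: blocks with a preparation phase, a dynamical version of the blocks in [GZ93], and the geometric-mean dynamics in Section 8.

**Organisation of the manuscript.** Sections 2 and 3 contain the results and comments. Section 4 reduces Theorem 2.1 to intermediate statements, which are proved in Sections 5–7. Section 8 treats the marginals and Section 9 the negative results.

## 2. Setting and main results

### 2.1. Configurations and paths

Let $\Omega$ be the space of locally finite counting measures on $\mathbb R^d$ with the vague topology. Multiple points are allowed. Put $\theta_x\eta=\eta(\cdot+x)$, and let $B_r$ be the open ball of radius $r$ around $0$.

The space $E=D(\mathbb R;\Omega)$ carries the local $J_1$ topology and the shifts $(\theta_{(x,s)}\omega)_t=\theta_x\omega_{s+t}$. Let $\mathcal P$ be the set of shift-invariant laws on $E$ with the weak topology, and let $P_0$ be the law of $\omega_0$ under $P$.

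A path is *legal* if in each bounded window it has finitely many jumps, each adding or removing one point. If $P\in\mathcal P$ is carried by legal paths, set
$$
P^+[f]=P\Big[\sum_{\text{births }(x,t)}f(\theta_x\omega_{t-})\Big],\qquad P^-[f]=P\Big[\sum_{\text{deaths }(x,t)}f(\theta_x\omega_t)\Big],
$$
where both sums run over $[0,1)^d\times(0,1]$.

### 2.2. Birth-and-death dynamics

Let $b(x,\eta)=b(\theta_x\eta)$ for a Borel function $b\ge0$ on $\Omega$. Fix $r_0>0$ and a non-increasing $\psi\colon[0,\infty)\to[0,1]$ with $\psi=1$ on $[0,r_0]$ and $\int\psi(|y|)\,dy<\infty$. Put $S_x(\zeta)=\sum_{y\in\zeta}\psi(|y-x|)$. We assume the following.

- **(B1) Local stability.** $b\le z$ for some $z<\infty$.
- **(B2) Deletion.** There is $c\in(0,1]$ with $b(x,\eta')\ge c\,b(x,\eta)$ whenever $\eta'\le\eta$.
- **(B3) Regularity.** If $\zeta$ has no point within distance $r_0$ of $x$ and $s=S_x(\zeta)<\infty$, then $e^{-s}b(x,\eta)\le b(x,\eta+\zeta)\le e^sb(x,\eta)$.
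- **(B4) Continuity almost everywhere.** For each finite $\eta=\sum_{i\le k}\delta_{y_i}$, almost every $x$ is a *continuity point for $\eta$*, meaning that $(x',y')\mapsto b(x',\sum_i\delta_{y_i'})$ is continuous at $(x,y)$.

*Finite range* means $\psi=\mathbf 1_{[0,r_0]}$. Examples are given in Section 3.1.

The particles of the initial configuration $\xi$, which we call *old*, have independent unit exponential lifetimes. *Proposals* $(x,s,l,u)$ form an independent Poisson process with intensity $dx\,ds\,e^{-l}dl\,du$ on $\mathbb R^d\times(0,\infty)^2\times(0,z)$. The process $X$ gains a particle at $x$ at time $s$, with lifetime $l$, exactly when $u\le b(x,X_{s-})$.

Conditions (B1) and (B3) give
$$
|b(x,\eta+\zeta)-b(x,\eta)|\le zS_x(\zeta).\tag{2.1}
$$
This is the Lipschitz condition under which Garcia and Kurtz [GK06, Theorem 2.13] construct $X$. Our proofs apply to any measurable solution. We write $Q^b_\xi$ for its law, and $Q^{b,\Lambda}_\xi$ for the dynamics in a cube $\Lambda$ with empty boundary condition. The *free evolution* in a cube $A$ is $Q^A_\eta=Q^{1,A}_\eta$.

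If $b$ has zeros, some configurations cannot be created. Put
$$
m_k(y_1,\dots,y_k)=\prod_{i=1}^kb\Big(y_i,\sum_{j<i}\delta_{y_j}\Big).
$$
A finite configuration is *accessible* if it is empty or if some enumeration of its points lies in the support of $m_k(y)\,dy$. Let $\Omega_b$ be the set of *admissible* configurations, those whose finite subconfigurations are all accessible. If $b>0$, then $\Omega_b=\Omega$. For hard spheres of diameter $R$, admissibility means that all distances are at least $R$.

### 2.3. The empirical process and the rate function

Let $L_n,T_n\to\infty$ be arbitrary sequences, and put
$$
\Lambda_n=[-L_n/2,L_n/2)^d,\qquad\Delta_n=\Lambda_n\times[0,T_n),\qquad V_n=|\Delta_n|.
$$
Let $\omega^{(n)}$ be the space-time periodic extension of the path in $\Delta_n$. The empirical process is
$$
R_n=\frac1{V_n}\int_{\Delta_n}\delta_{\theta_{(x,s)}\omega^{(n)}}\,dx\,ds\in\mathcal P.
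$$

For $A=(0,a)^d$, let $h_{A,T}(P)$ be the relative entropy of the law of the path in $A\times[0,T]$ with respect to the free evolution in $A$ with the same initial law. The dynamical specific entropy of [JKSZ] is $H(P)=\sup_{a,T>0}h_{A,T}(P)/(|A|T)$. Define
$$
I(P)=H(P)-1+P_0[b]-P^+[\log b]\tag{2.2}
$$
if $H(P)<\infty$ and $P_0(\Omega_b)=1$, and $I(P)=\infty$ otherwise. For the area interaction this is the rate function of [JKSZ].

### 2.4. Space-time large deviations

Our condition on the initial configuration is
$$
\big|\{x\in\Lambda_n:S_x(\xi)>e^{\varepsilon T_n}\}\big|=o(|\Lambda_n|)\quad\text{for every }\varepsilon>0.\tag{G}
$$

**Theorem 2.1 (Space-time LDP).** *Assume (B1)–(B4), and let $\xi\in\Omega_b$ satisfy (G). Under $Q^b_\xi$, and also under $Q^{b,\Lambda_n}_\xi$, the sequence $(R_n)$ satisfies a large deviation principle on $\mathcal P$ with speed $V_n$ and good rate function $I$.*

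**Theorem 2.2 (Sharpness of the initial condition).** *If $b$ is bounded and has finite range, and $\xi$ violates (G), then $(R_n)$ satisfies no large deviation principle on $\mathcal P$ with speed $V_n$, whatever the rate function.*

### 2.5. Costs of prescribed marginals

We call $b$ *Gibbsian* if $b(x,\eta)b(y,\eta+\delta_x)=b(y,\eta)b(x,\eta+\delta_y)$ for all $x,y$ and all finite $\eta\in\Omega_b$. For finite measures $B,D$, put $\mathfrak h(B,D)=\int(\sqrt{dB}-\sqrt{dD})^2$. For a stationary law $\mu$ on $\Omega$, let
$$
\mu^![f]=\mu\Big[\sum_{x\in\eta\cap[0,1)^d}f(\theta_x(\eta-\delta_x))\Big]
$$
be its unnormalised reduced Palm measure.

**Theorem 2.3 (Marginal LDP).** *In Theorem 2.1, let $b$ be Gibbsian. The marginals $(R_n)_0$ satisfy a large deviation principle with speed $V_n$ and good rate function $\mathfrak I(\mu)=\min\{I(P):P_0=\mu\}$. If $\mu$ has finite intensity and $\mu(\Omega_b)=1$, then*
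$$
\mathfrak I(\mu)=\mathfrak h(b\mu,\mu^!),
$$
*and otherwise $\mathfrak I(\mu)=\infty$. The zeros of $\mathfrak I$ are exactly the stationary point processes with Papangelou intensity $b$.*

### 2.6. Failure of the entropy formula

**Theorem 2.4.** *Let $d=3$ and $L_n=T_n=n$. There are continuous, strictly positive Gibbsian rates of finite range, one of each of the following kinds:*

*(a) $b\le1$;*

*(b) $b(x,\eta)=\exp(-\sum_{y\in\eta}\phi(y-x))$ with $\phi$ continuous, compactly supported and superstable,*

*for which some open $G\subset\mathcal P$ satisfies*
$$
\limsup_n\frac1{V_n}\log Q^{b,\Lambda_n}_\emptyset(R_n\in G)<-I(P)\quad\text{for some }P\in G.
$$
*If $\nu$ is a reversible law for an infinite-volume dynamics with these rates, the same holds for that dynamics started from $\nu$-almost every $\xi$.*

## 3. Outlook and comments

### 3.1. Assumptions on the interaction

Condition (B2) holds if $b$ is non-increasing in $\eta$, or bounded above and away from zero, and it is preserved under products. Thus the area interaction is covered, and Theorems 2.1 and 2.3 contain the two main theorems of [JKSZ].

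Now let $\phi\colon\mathbb R^d\to(-\infty,\infty]$ be even, bounded below and continuous almost everywhere, with $|\phi(y)|\le\psi(|y|)$ for $|y|>r_0$. Suppose that $\phi\ge0$, or that $\phi=\infty$ near $0$. Then $\sum_{y\in\eta}\phi^-(y-x)$ is bounded by a constant $C$ on configurations respecting the hard core. For any activity $z_0>0$, the rate
$$
b(x,\eta)=z_0\exp\Big(-\sum_{y\in\eta}\phi^+(y-x)+C\wedge\sum_{y\in\eta}\phi^-(y-x)\Big)
$$
satisfies (B1)–(B4), is Gibbsian, and equals the usual Papangelou intensity on $\Omega_b$. This includes hard spheres and the Strauss, square-well, Yukawa, Gaussian-core and hard-core Lennard-Jones models, as well as $\phi(y)=|y|^{-s}$ with $s>d$.

### 3.2. Initial configurations

For hard-core models every admissible $\xi$ satisfies (G).

If $\psi(r)=1\wedge(r_0/r)^s$, then $S_x(\xi)\le(1+|x|/r_0)^sS_0(\xi)$, and the same holds with $S_x$ and $S_0$ exchanged. So for $L_n=T_n=n$, condition (G) only says that $S_0(\xi)<\infty$.

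Admissibility cannot be omitted. Hard spheres started from a lattice of double points can be frozen at cost $O(V_n)$, although $I$ is infinite at the resulting law.

### 3.3. Open questions

For general $\psi$ we prove only that (G) is sufficient. We do not know whether the rates in Theorem 2.4 admit a large deviation principle with another rate function. That theorem also does not decide the case of the Lennard-Jones potential without hard core.

## 4. Proof strategy

### 4.1. Input from the free case and normalisation

We use the following facts from [JKSZ].

**(F1)** (Lemmas 5.1 and 5.2.) The supremum defining $H$ may be restricted to integers $a,T$. If $H(P)<\infty$, then $P$ is carried by legal paths, $P_0$ has finite intensity, and $P^\pm$ are finite.

**(F2)** (Lemmas 7.1 and 7.2, Section 4.4.) For a bounded measurable function $f$ of the path in $A\times[0,T]$, put $\hat f(\omega)=f(\omega)-\log Q^A_{\omega_0}[e^f]$. If $f$ is continuous, then $P\mapsto P[\hat f]$ is continuous on $\mathcal P$, and $h_{A,T}(P)$ is the supremum of $P[\hat f]$ over such $f$. The map $P\mapsto P_0$ is continuous.

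**(F3)** (Appendix A.) The vague topology has a metric $d_\Omega(\eta,\eta')=\sum_j2^{-j}(1\wedge|\int g_j\,d(\eta-\eta')|)$ with compactly supported 1-Lipschitz functions $g_j$. Call a measurable $f\colon E\to[-1,1]$ a *test function* if
$$
|f(\omega)-f(\omega')|\le e^{-r}+\sup_{|t|\le r}d_\Omega(\omega_t,\omega_t')\quad\text{for all }r>0.
$$
For a suitable metric on $E$, all 1-Lipschitz functions bounded by $1$ are test functions. Hence each neighbourhood of $P$ contains a set $\{P':\max_{i\le p}|P'[f_i]-P[f_i]|<\delta\}$ with test functions $f_i$.

We may assume $z=1$. Indeed, dilating space by $z^{1/d}$ divides $b$ by $z$ and multiplies $V_n$ by $z$. On $A\times[0,T]$, the evolution with constant birth rate $z$ has density $z^{\#\text{births}}e^{-(z-1)|A|T}$ with respect to the free one. By (F1), the dilated law $P'$ therefore has finite $H$ exactly when $P$ does, and then
$$
zH(P')=H(P)+z-1-P^+[1]\log z.
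$$
It follows that the dilation divides $I$ by $z$. It does the same to $\mathfrak h(b\mu,\mu^!)$.

Until the end of Section 8 we assume $b\le1$ and the hypotheses of Theorem 2.1, and $Q$ denotes either of the two laws there.

### 4.2. Comparison with the free evolution

Let $Y$ be the free evolution obtained by accepting all proposals, so that $X\le Y$. We write $\mathbb P$ and $\mathbb E$ for its law and expectation.

For $(x,t)\in\Delta_n$, let $\sigma=S_x(Y_{t-}|_{\Lambda_n^c})$ if $\operatorname{dist}(x,\Lambda_n^c)>r_0$, and $\sigma=\infty$ otherwise. Put
$$
b^-(x,t)=e^{-\sigma}b(x,Y_{t-}|_{\Lambda_n}),\qquad b^+(x,t)=1\wedge e^\sigma b(x,Y_{t-}|_{\Lambda_n}),
$$
with $b^-=0$ and $b^+=1$ if $\sigma=\infty$. Summing over the births of $Y$ in $\Delta_n$, define the non-negative quantities
$$
\overline C=\int_{\Delta_n}b^+-\sum\log b^-,\qquad\underline C=\int_{\Delta_n}b^--\sum\log b^+.
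$$

**Lemma 4.1.** *For every non-negative measurable function $f$ of the path in $\Delta_n$,*
$$
e^{V_n}\mathbb E[fe^{-\overline C}]\le Q[f]\le e^{V_n}\mathbb E[fe^{-\underline C}]\le e^{V_n}\mathbb E[f].
$$
*For the empty boundary condition one may take $\sigma\equiv0$, and the first two inequalities become equalities.*

### 4.3. The lower bound

A *box law* with constant $\kappa$ is a time-stationary law $W$ of legal paths of finite configurations in $A=(0,a)^d$ such that:

- $\omega_0$ is almost surely accessible;
- the mean measure of $\omega_0$ is at most $\kappa\,dx$;
- the mean number of births per unit time is at most $\kappa|A|$.

Its cost is
$$
\operatorname{cost}(W)=\sup_T\frac{h_{A,T}(W)}T-|A|+W\Big[\int_Ab(x,\omega_0)\,dx-\sum_{\text{births in }(0,1]}\log b(x,\omega_{t-})\Big].
$$

**Proposition 4.2.** *Let $W_a$, $a\in\mathbb N$, be box laws with a common constant $\kappa$. Let $f_1,\dots,f_p$ be test functions with $|A|^{-1}\int_AW_a[f_i\circ\theta_{(x,0)}]\,dx\to\ell_i$ as $a\to\infty$. Then, for every $\delta>0$,*
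$$
\liminf_n\frac1{V_n}\log Q\Big(\max_i|R_n[f_i]-\ell_i|<\delta\Big)\ge-\limsup_a\frac{\operatorname{cost}(W_a)}{a^d}.
$$

### 4.4. The upper bound

**Proposition 4.3.** *The sequence $(R_n)$ is exponentially tight under $Q$.*

**Proposition 4.4.** *If $\alpha<I(P)$, then $P$ has an open neighbourhood $G$ with $\limsup_nV_n^{-1}\log Q(R_n\in G)\le-\alpha$.*

*Proof of Theorem 2.1.* Let $I(P)<\infty$, and let $W_a$ be the restriction of $P$ to $A$. By (F1) these are box laws with a common constant, and the averages in Proposition 4.2 converge to $P[f_i]$. Moreover,
$$
\frac{\operatorname{cost}(W_a)}{|A|}\le H(P)-1+\frac1{|A|}\int_A\Big(P_0[b(\eta|_{A-x})]-P^+[\log b(\eta|_{A-x})]\Big)dx.
$$

The tail $\tau_r(\eta)=S_0(\eta|_{B_r^c})$ tends to zero $P_0$-almost everywhere, and hence $P^+$-almost everywhere by Lemma 5.1 below. If $\operatorname{dist}(x,A^c)>r>r_0$, then (B2) and (B3) give
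$$
b(\eta|_{A-x})\le b(\eta)+1\wedge\tau_r,\qquad-\log b(\eta|_{A-x})\le-\log b(\eta)+\tau_r\wedge\log(1/c).
$$
For the other $x$, these bounds hold with $\tau_r$ replaced by $\infty$. By dominated convergence, $\limsup_a\operatorname{cost}(W_a)/a^d\le I(P)$. Proposition 4.2 and (F3) now give the lower bound.

Proposition 4.4 gives the upper bound for compact sets, and Proposition 4.3 extends it to closed sets. For $G$ as in Proposition 4.4, the lower bound forces $I\ge\alpha$ on $G$. So $I$ is lower semicontinuous. Exponential tightness and the lower bound then imply that $I$ is good [DZ98, Lemma 1.2.18]. ∎

## 5. Properties of the entropy and of the free evolution

*Proof of Lemma 4.1.* Condition on the old lifetimes and on the proposals outside $\Lambda_n$. Let $\mathcal N$ be the finite set of proposals in $\Delta_n$. For $\gamma\subset\mathcal N$, define $b_\gamma^\pm$ as $b^\pm$, but with the path in $\Lambda_n$ formed by the old particles and $\gamma$.

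If $\gamma$ is the accepted set, then (B3) gives $u\le b^+_\gamma$ on $\gamma$ and $u>b^-_\gamma$ on $\mathcal N\setminus\gamma$. Conversely, if $u\le b_\gamma^-$ on $\gamma$ and $u>b_\gamma^+$ on $\mathcal N\setminus\gamma$, then induction over the proposal times shows that $\gamma$ is the accepted set.

Sum over $\gamma$ and apply the multivariate Mecke formula. With $\pi=dx\,ds\,e^{-l}dl$ on $\Delta_n\times(0,\infty)$, the conditional mean of $f(X)$ lies between the two numbers
$$
\sum_{k\ge0}\frac1{k!}\int f(\gamma)\prod_\gamma b_\gamma^\mp\;\exp\Big(-\int_{\Delta_n}b_\gamma^\pm\Big)\,\pi^{\otimes k}(d\gamma).
$$
The new particles of $Y$ in $\Delta_n$ have law $e^{-V_n}\sum_k\pi^{\otimes k}/k!$, which gives the claim. ∎

**Lemma 5.1.** *If $H(P)<\infty$ and $\mu=P_0$, then for all bounded measurable $u,v$ on $\Omega$,*
$$
H(P)\ge P^+[u]-\mu[e^u-1]+P^-[v]-\mu^![e^v-1].\tag{5.1}
$$
*In particular $P^+\ll P_0$.*

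*Proof.* Suppose first that $u,v$ depend only on $\eta|_{B_r}$, and put $A'=(r,a-r)^d$. Summing over the events in $A'\times(0,1]$, let
$$
\begin{aligned}
\mathcal M={}&\sum_{\text{births}}u(\theta_x\omega_{t-})+\sum_{\text{deaths}}v(\theta_x\omega_t)\\
&-\int_0^1\Big(\int_{A'}(e^{u(\theta_x\omega_t)}-1)\,dx+\sum_{x\in\omega_t\cap A'}(e^{v(\theta_x(\omega_t-\delta_x))}-1)\Big)dt.
\end{aligned}
$$
Under the free evolution in $A$, the variable $e^{\mathcal M}$ is the final value of an exponential local martingale, so its mean is at most $1$. By (F1), $\mathcal M$ is $P$-integrable. The entropy inequality gives $P[\mathcal M]\le|A|H(P)$, and $P[\mathcal M]$ is $|A'|$ times the right side of (5.1). Let $a\to\infty$.

General $u,v$ follow by bounded approximation in $L^1(P^++P^-+\mu+\mu^!)$. For the last assertion, take $v=0$ and let $u$ be a large multiple of the indicator of a $\mu$-null set. ∎

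**Lemma 5.2.** *For each $D>0$ there are $t_n\to\infty$ with $t_n=o(T_n)$, and Borel sets $\Lambda_n'\subset\Lambda_n$ with $|\Lambda_n'|/|\Lambda_n|\to1$, such that $S_{x'}(\xi)\le e^{t_n/2}$ whenever $x\in\Lambda_n'$ and $|x'-x|\le D$.*

*Proof.* Let $\mathcal F$ be a finite $r_0$-net of $\overline{B_{D+r_0}}$. Given $x'$ and $y$, move from $x'$ towards $y$ by the distance $r_0\wedge|y-x'|$, and take a point of $x+\mathcal F$ within $r_0$ of the result. Its distance from $y$ is at most $r_0\vee|y-x'|$. Hence
$$
S_{x'}(\xi)\le\sum_{q\in\mathcal F}S_{x+q}(\xi).
$$
Apply (G) to each summand, letting $\varepsilon$ tend to zero slowly. ∎

**Lemma 5.3.** *Let $k\ge0$ be Borel with $\|k\|_1>0$. Suppose that $k$ is bounded with bounded support, or bounded by a multiple of $\psi(|\cdot|)$. Put $\Gamma(k)=\{(x,t)\in\Delta_n:\sum_{y\in Y_{t-}}k(y-x)\ge1\}$. Then*
$$
\limsup_n\frac1{V_n}\log\mathbb P\big(|\Gamma(k)|>\varepsilon V_n\big)\le1-\frac\varepsilon{2\|k\|_1}.
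$$

*Proof.* By Lemma 5.2 with $D$ large, $\sum_{y\in\xi}k(y-x)\le e^{t_n}$ for $x\in\Lambda_n'$ and large $n$. Put
$$
w(y)=\frac1{2\|k\|_1}\int_{\Lambda_n'}k(y-x)\,dx\le\frac12,\qquad\Sigma=\int_{t_n}^{T_n}\sum_{y\in Y_t}w(y)\,dt.
$$
Then $|\Gamma(k)|\le2\|k\|_1\Sigma+o(V_n)$.

A unit exponential lifetime $l$ satisfies $\mathbb Ee^{wl}\le1+2w$, and an old particle survives until $t_n$ with probability $e^{-t_n}$. Therefore
$$
\log\mathbb Ee^\Sigma\le2e^{-t_n}\sum_{y\in\xi}w(y)+2T_n\int w\le\frac{|\Lambda_n|}{\|k\|_1}+V_n.
$$
Chebyshev's inequality finishes the proof. ∎

The next lemma is the averaging argument of [DP93] and [JKSZ, Lemma 7.3].

**Lemma 5.4.** *For every bounded measurable function $f$ of the path in $A\times[0,T]$,*
$$
\mathbb E\exp\big(V_nR_n[\hat f]/(|A|T)\big)\le e^{o(V_n)}.
$$

*Proof.* Take a grid of translates of $A\times[0,T]$, and sum the corresponding shifts of $\hat f$ over the boxes inside $\Delta_n$. By spatial independence and the Markov property, the exponential of this sum has mean $1$. Average the sum over the offset of the grid and apply Jensen's inequality. Since $\hat f$ is bounded, the averaged sum differs from $V_nR_n[\hat f]/(|A|T)$ by a deterministic $o(V_n)$. ∎

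## 6. Proof of the lower bound

### 6.1. Copying a box law

The initial configuration of a box law may be singular, so it can only be created approximately. The resulting displacement may persist forever and block later births. We omit those births, and (B2) bounds the cost of each omission for the remaining ones.

**Lemma 6.1.** *Let $W$ be a box law of finite cost, let $A^+=(-1,a+1)^d$, and let $\gamma,r>0$. There is $C<\infty$ such that, for every $T>0$, a path $\omega$ with law $W$ can be coupled with a legal path $(Z_t)_{-1\le t\le T}$ in $A^+$ with $Z_{-1}=\emptyset$ and the following properties.*

*(i) If $\operatorname{Ent}(Z)$ is the relative entropy of the law of $Z$ with respect to the free evolution in $A^+$, then*
$$
\operatorname{Ent}(Z)+\mathrm E\Big[\int_0^T\!\!\int_Ab(x,Z_t)\,dx\,dt-\sum_{\text{births}}\log b(x,Z_{t-})\Big]\le C+T\big(\operatorname{cost}(W)+|A^+|+\gamma\big).
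$$

*(ii) The points of $Z_t$ are within distance $1$ of distinct points of $\omega_{t\vee0}$. The path $Z$ has at most $C$ births before time $0$, and its later births are births of $\omega$.*

*(iii) For each $t\in[r,T-r]$, with probability at least $1-\gamma$ we have $d_\Omega(\theta_xZ_s,\theta_x\omega_s)\le\gamma$ for all $x$ and all $|s-t|\le r$.*

*Proof.* Fix $K\in\mathbb N$, $\gamma'>0$ and $\varepsilon\in(0,1)$. An *$\varepsilon$-displacement* moves each point of a configuration by less than $\varepsilon$. On $\{\omega_0(A)>K\}$, put $Z\equiv\emptyset$.

*Step 1: Preparation.* Partition the accessible configurations in $A$ with at most $K$ points into finitely many Borel classes, each consisting of $\varepsilon/2$-displacements of one accessible configuration. For each class, accessibility provides a set of tuples of positive Lebesgue measure on which $m_k$ is bounded below, and whose elements are $\varepsilon$-displacements of every member of the class.

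Given $\omega_0$, draw a tuple uniformly from the set belonging to its class. Create its points, in order, at ordered uniform times in $(-1,0)$, with no deaths. Each of these finitely many path laws has density at most a constant $C'$ with respect to the free evolution. The births contribute $-\log m_k$ to (i), which is bounded.

*Step 2: Copying.* After time $0$, each prepared particle dies together with its partner in $\omega_0$. A death at a multiple point of $\omega$ is attributed to a uniformly chosen copy.

Call $(x,\eta)$ *stable* if every $\varepsilon$-displacement $\eta'$ of $\eta$ satisfies
$$
e^{-\gamma'}b(x,\eta)\le b(x,\eta')\le b(x,\eta)+\gamma'.
$$
This is a Borel condition, since suprema and infima over open neighbourhoods are semicontinuous. A birth $(x,t)$ of $\omega$ is copied into $Z$, with its lifetime, exactly when $(x,\omega_{t-})$ is stable.

*Step 3: Entropy.* Let $\mathcal D\subset A^+\times(0,T]$ be the predictable set where births are not copied. It includes $(A^+\setminus A)\times(0,T]$.

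Let $\mathrm R$ denote the law of the same construction when $\omega$ evolves freely from $W_0$. Under $\mathrm R$, add to $Z$ those particles of an independent free birth process that are born in $\mathcal D$. The combined marked births have compensator $dx\,dt\,e^{-l}dl$ on $A^+$. By Watanabe's characterisation of Poisson processes, the combined path is a free evolution from $Z_0$. Given $\omega$ and $Z$, nothing is added with probability $e^{-|\mathcal D|}$.

Thus, for bounded measurable $f$,
$$
\mathrm R\big[e^{f(Z)-|\mathcal D|}\big]\le C'\,Q^{A^+}_\emptyset[e^f].
$$
The actual law of the construction has relative entropy $h_{A,T}(W)$ with respect to $\mathrm R$, because both use the same auxiliary randomisation. Applying the entropy inequality and taking the supremum over $f$ gives
$$
\operatorname{Ent}(Z)\le h_{A,T}(W)+\mathrm E|\mathcal D|+\log C'.
$$

*Step 4: Interaction terms.* Let $\iota_t$ be the indicator that $\omega_t$ contains a particle whose birth, at any earlier time, was unstable. This is a stationary process.

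On $\{\omega_0(A)\le K\}$, the configuration $Z_t$ is part of an $\varepsilon$-displacement of $\omega_t$, and is all of it if $\iota_t=0$. For stable $(x,\omega_t)$, condition (B2) therefore yields
$$
b(x,Z_t)\le b(x,\omega_t)+\gamma'+\iota_t,\qquad-\log b(x,Z_t)\le-\log b(x,\omega_t)+\gamma'+\iota_t\log(1/c).
$$
The omitted births have $-\log b\ge0$. Hence (i) holds with $\gamma$ replaced by
$$
\begin{aligned}
&2|A|\,W(\omega_0(A)>K)+(1+\kappa)|A|\gamma'\\
&\quad+W\Big[2\big|\{x\in A:(x,\omega_0)\text{ unstable}\}\big|+|A|\iota_0+\log(1/c)\sum_{\text{births in }(0,1]}\iota_{t-}\Big].
\end{aligned}
$$

Choose $K$ large and $\gamma'$ small. If $x$ is a continuity point for $\eta$, then $(x,\eta)$ is stable for all small $\varepsilon$. By (B4), absolute continuity with respect to the free evolution, and stationarity, almost surely every birth of $\omega$ occurs at a continuity point. So the last expectation tends to zero with $\varepsilon$, by dominated convergence.

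For the same reason $W(\sup_{|s|\le r}\iota_s=1)\to0$. An $\varepsilon$-displacement of $N$ points has $d_\Omega$-distance at most $\varepsilon N$, so stationarity gives (iii). Property (ii) holds by construction. No choice depended on $T$. ∎

### 6.2. The auxiliary laws in the observation window

*Proof of Proposition 4.2.* We may assume that the right side of the claim is finite. Fix $\gamma\in(0,\delta/10)$. Choose $r$ so large that $e^{-r}\le\gamma$ and that test functions differ by at most $\gamma$ on paths which agree in $B_r\times[-r,r]$. Let $a$ be large, put $w=\sqrt a>r+r_0+3$, and apply Lemma 6.1 to $W_a$.

*Step 1: Construction.* Fill $\Lambda_n$, up to a boundary layer, with disjoint tiles $x_j+(-w,a+w)^d$. Apply Lemma 5.2 with $D$ equal to the diameter of a tile, and call a tile *good* if it meets $\Lambda_n'$. Put $T=T_n-t_n-1$. The number $N_n$ of good tiles satisfies $N_nT/V_n\to(a+2w)^{-d}$.

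Define a law $\widehat{\mathbb P}$ for $Y$ on $[0,T_n]$ as follows.

- Old particles in good tiles are conditioned to die before $t_n$.
- The other old particles and the proposals outside $\Lambda_n$ are unchanged.
- The only new particles in $\Lambda_n$ belong to independent copies $Z^j$ of $Z$, placed in $x_j+A^+$ for each good tile and started at time $t_n$.

Let $\mathcal R$ be the union of the sets $(x_j+A)\times[t_n+1,T_n)$ over the good tiles.

*Step 2: Cost.* A good tile contains $O_a(e^{t_n/2})$ old particles, and conditioning each costs $-\log(1-e^{-t_n})$. Suppressing births costs the volume in which they are suppressed. Hence
$$
\operatorname{Ent}(\widehat{\mathbb P}\,|\,\mathbb P)\le N_n\operatorname{Ent}(Z)+|\Delta_n\setminus\mathcal R|+o(V_n).
$$

For $x\in x_j+A^+$ and $t>t_n$, let $s_j(x,t)=S_x(Y_{t-}-Z^j_{t-})$. All particles in this sum lie outside the tile, at distance at least $w-1>r_0$ from $x$. By (B3),
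$$
b^-(x,t)\ge e^{-s_j}b(x,Z^j_{t-}),\qquad b^+(x,t)\le b(x,Z^j_{t-})+s_j.
$$

The field $s_j$ is independent of $Z^j$. Old particles contribute at most $e^{-t}S_x(\xi)\le e^{-t_n/2}$ to its mean. By Lemma 6.1(ii), the other tiles and the new particles outside $\Lambda_n$ contribute at most
$$
\varepsilon_a=(1+\kappa)\int_{|y|\ge w-2}\psi(|y|-1)\,dy,
$$
which tends to zero as $a\to\infty$. So the fields $s_j$ add at most $(\varepsilon_a+o(1))N_n(C+(1+\kappa)|A|T)$ to the mean of $\overline C$. Using $b^+\le1$ outside $\mathcal R$ and Lemma 6.1(i), we obtain
$$
\limsup_n\frac{\operatorname{Ent}(\widehat{\mathbb P}\,|\,\mathbb P)+\widehat{\mathbb E}\,\overline C}{V_n}\le\frac{\operatorname{cost}(W_a)+|A^+|+\gamma}{(a+2w)^d}+2\Big(1-\frac{a^d}{(a+2w)^d}\Big)+(1+\kappa)\varepsilon_a.\tag{6.1}
$$

*Step 3: Typical behaviour.* Extend $Z$ constantly outside $[-1,T]$. Let $F_j$ be the average of $f_i$ over the shifts of $Z^j$ by the points of $(x_j+A)\times[t_n+1,T_n)$. Then
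$$
\Big|R_n[f_i]-\frac1{N_n}\sum_jF_j\Big|\le\gamma+2\frac{|\Delta_n\setminus\mathcal R|}{V_n}+o(1).
$$
The $F_j$ are bounded, independent and identically distributed. By Lemma 6.1(iii), their mean is within $4\gamma+o(1)$ of $|A|^{-1}\int_AW_a[f_i\circ\theta_{(x,0)}]\,dx$. For large $a$, the event $\mathcal G_n$ in the proposition therefore has probability $p_n\to1$ under $\widehat{\mathbb P}$.

Finally, $\overline C\ge0$, so Jensen's inequality under $\widehat{\mathbb P}(\cdot\mid\mathcal G_n)$ gives
$$
\log\mathbb E\big[\mathbf 1_{\mathcal G_n}e^{-\overline C}\big]\ge\log p_n-\frac{\operatorname{Ent}(\widehat{\mathbb P}\,|\,\mathbb P)+1+\widehat{\mathbb E}\,\overline C}{p_n}.
$$
Combine this with Lemma 4.1 and (6.1), and let $a\to\infty$. ∎

## 7. Proof of the upper bound

### 7.1. Exponential tightness

*Proof of Proposition 4.3.* By Lemma 4.1 it suffices to work under $\mathbb P$. Let $G_j(M,\delta)$ be the set of paths which, in $(-j,j)^d\times[-j,j]$, are piecewise constant, never have more than $M$ points, and have jump times at least $\delta$ apart. We claim that, for every $\varepsilon>0$,
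$$
\inf_{M,\delta}\limsup_n\frac1{V_n}\log\mathbb P\big(R_n(G_j(M,\delta)^c)>2\varepsilon\big)=-\infty.\tag{7.1}
$$

Since $R_n$ is stationary, we may move the window to $A\times[0,T]$ with $a=T=2j$. By Lemma 5.3 with $k=\mathbf 1_A/m$, the event $\{R_n(\omega_0(A)\ge m)>\varepsilon\}$ has an arbitrarily large decay rate if $m$ is large.

Fix $m$ and $K$. Let $f$ be $K$ times the indicator that $\omega_0(A)<m$ and the constraints are violated. The particle number in $A$ is a non-explosive Markov chain. So the probability of a violation tends to zero as $M\to\infty$ and $\delta\to0$, uniformly over initial configurations with fewer than $m$ points. Eventually $\hat f\ge f-1$, and Lemma 5.4 gives
$$
\mathbb P(R_n[f]>K\varepsilon)\le\exp\Big(-\frac{K\varepsilon-1}{|A|T}V_n+o(V_n)\Big).
$$
As $K$ is arbitrary, (7.1) follows.

For each fixed $n$, we also have $R_n(G_j(M,\delta)^c)\to0$ almost surely as $M\to\infty$ and $\delta\to0$. Given $\alpha>0$, we can therefore choose $G_j=G_j(M_j,\delta_j)$ such that
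$$
\mathbb P(R_n(G_j^c)>2^{-j})\le e^{-(\alpha+j)V_n}\quad\text{for all }n.
$$
Each set $\bigcap_{j\ge i}G_j$ satisfies compact containment and has uniformly vanishing Skorokhod modulus on bounded intervals. It is thus relatively compact in $E$ [EK86, Theorem 3.6.3]. So $\{P\in\mathcal P:P(G_j^c)\le2^{-j}\text{ for all }j\}$ has compact closure, and a union bound finishes the proof. ∎

### 7.2. The local upper bound

*Proof of Proposition 4.4.* We may assume $\alpha\ge0$.

*Case 1: $P_0(\Omega_b)<1$.* We first show that $X_t\in\Omega_b$ for all $t$, almost surely. By (B4) and the Mecke formula, every proposed location is a continuity point for every finite configuration formed from $\xi$ and the other proposals.

Order a finite subconfiguration of $X_t$ by birth times. Its old part is accessible. When a new point $x$ was born, the preceding points $\eta'$ were present, so $b(x,\eta')>0$ by (B2). Since $x$ is a continuity point, $\eta'+\delta_x$ is accessible whenever $\eta'$ is. The assertion follows by induction.

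The set $O_j$ of configurations with an inaccessible subconfiguration in $B_j$ is open, and $P_0(O_j)>0$ for some $j$. Only shifts near $\partial\Lambda_n$ contribute to $(R_n)_0(O_j)$. For large $n$, the open neighbourhood $\{P':P_0'(O_j)>P_0(O_j)/2\}$ thus has probability zero.

*Case 2: $H(P)=\infty$.* Choose $A,T$ and a bounded continuous $f$ with $P[\hat f]/(|A|T)>\alpha+1$. By (F2) this inequality defines an open set. Apply Lemmas 4.1 and 5.4.

*Case 3: $H(P)<\infty$ and $P_0(\Omega_b)=1$.* Put
$$
b_r(\eta)=b(\eta|_{B_r}),\qquad v_r=e^{-\delta}b_r,\qquad u_r=K\wedge(-\delta-\log b_r)^+.
$$
By (B3) and Lemma 5.1, $b_r\to b$ almost everywhere for $P_0$ and $P^+$. We can thus fix $\varepsilon,\delta,K>0$ such that, for all large $r$,
$$
H(P)-1+P_0[v_r]+P^+[u_r]>\alpha+2\varepsilon.\tag{7.2}
$$

*Step 1: Distant particles.* Let $\Gamma$ consist of those $(x,t)\in\Delta_n$ for which $\operatorname{dist}(x,\Lambda_n^c)\le r+1$ or $S_x(Y_{t-}|_{x+B_r^c})\ge\delta$. Let $N(\Gamma)$ be the number of births of $Y$ in $\Gamma$. Since $\Gamma$ is predictable,
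$$
\mathbb E\exp\big(\lambda N(\Gamma)-(e^\lambda-1)|\Gamma|\big)\le1.
$$
Take $\lambda=K(\alpha+2)/\varepsilon$. By Lemma 5.3, we can fix $r$ so large that $|\Gamma|>(\varepsilon\wedge e^{-\lambda})V_n$ has probability at most $e^{-(\alpha+1)V_n}$ for large $n$. (For compactly supported $\psi$, only the boundary layer remains.) Then
$$
\mathcal B=\{KN(\Gamma)+|\Gamma|>2\varepsilon V_n\}\quad\text{satisfies}\quad\mathbb P(\mathcal B)\le2e^{-(\alpha+1)V_n}.
$$
Outside $\Gamma$, condition (B3) gives $b^-\ge v_r(\theta_xY_{t-})$ and $-\log b^+\ge u_r(\theta_xY_{t-})$.

*Step 2: Continuous minorants.* Fix $\eta$. For almost every $x$, no point of $\eta$ lies on $x+\partial B_r$, and $x$ is a continuity point for all finite subconfigurations of $\eta$. For such $x$, the function $b_r$ is continuous at $\theta_x\eta$ for vague convergence in $B_{r+1}$. By Fubini's theorem and Lemma 5.1, $b_r$ is continuous almost everywhere for $P_0$ and $P^+$.

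Infimal convolution now gives continuous functions $0\le u\le u_r$ and $0\le v\le v_r$, depending only on $\eta|_{B_{r+1}}$, for which (7.2) still holds.

*Step 3: A semicontinuous birth functional.* Take $g\in C_c(\mathbb R^d)$ with $g\ge0$ and $\int g=1$. Define
$$
F(\eta,\eta')=K\|g\|_\infty\wedge\Big(\int g(x)u(\theta_x\eta)\,(\eta'-\eta)(dx)\Big)^+,\qquad U(P')=P'\Big[\sum_{0<t<1}F(\omega_{t-},\omega_t)\Big].
$$
The function $F$ is continuous and non-negative, and every jump of a $J_1$ limit is a limit of jumps. So $U$ is lower semicontinuous on $\mathcal P$.

Campbell's formula gives $U(P)=P^+[u]$. The temporal reset of the periodised path contributes at most $K\|g\|_\infty|\Lambda_n|$ to $V_nU(R_n)$. Hence
$$
V_nU(R_n)\le\sum_{\text{births in }\Delta_n}u(\theta_xY^{(n)}_{t-})+o(V_n).
$$
With Step 1, this shows that outside $\mathcal B$,
$$
\underline C\ge V_n\big(U(R_n)+(R_n)_0[v]-2\varepsilon-o(1)\big).
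$$

*Step 4: Conclusion.* By (7.2) and (F2), there are $A,T$ and a bounded continuous $f$ such that
$$
G=\Big\{P':\frac{P'[\hat f]}{|A|T}-1+P_0'[v]+U(P')>\alpha+2\varepsilon\Big\}
$$
is an open neighbourhood of $P$. By Lemma 4.1,
$$
Q(R_n\in G)\le e^{V_n}\mathbb P(\mathcal B)+e^{-\alpha V_n+o(V_n)}\,\mathbb E\exp\big(V_nR_n[\hat f]/(|A|T)\big).
$$
Lemma 5.4 completes the proof. ∎

## 8. Proofs for the minimum entropy problem

Time reversal $\omega^*_t=\omega_{(-t)-}$ is a homeomorphism of $E$. Write $P^*$ for the image of $P$.

**Lemma 8.1.** *If $b$ is Gibbsian, then $I(P^*)=I(P)$.*

*Proof.* It suffices to show $I(P^*)\le I(P)$ when $I(P)<\infty$. Take $L_n=T_n=n$ and work under $Q^{b,\Lambda_n}_\emptyset$.

On $\{X_{n+1}=\emptyset\}$, the law of the path on $[0,n+1]$ is invariant under reversal. For the free evolution this holds because the lifelines $[s,s']$ have the symmetric intensity $e^{-(s'-s)}$. By Lemma 4.1, the density of the interacting law is $\prod_{\text{births}}b\cdot e^{\int(1-b)}$. Since $b$ is Gibbsian, $m_k$ is symmetric on admissible configurations. Telescoping it along a path from $\emptyset$ to $\emptyset$ gives
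$$
\prod_{\text{births}}b(x,X_{t-})=\prod_{\text{deaths}}b(x,X_t)\quad\text{almost surely}.
$$
So the density is invariant under reversal as well.

Let $F_\delta$ be the closed ball of radius $\delta$ around $P$ in the bounded Lipschitz metric. Let $R_n'$ be the empirical process for the duration $n+1$. Its distance from $R_n$ tends to zero uniformly.

The count $X_n(\Lambda_n)$ is dominated by a Poisson variable of mean $|\Lambda_n|$, so it exceeds $\varepsilon V_n$ with superexponentially small probability. Otherwise the box is empty at time $n+1$ with conditional probability at least $e^{-|\Lambda_n|-\varepsilon V_n}$. The lower bound of Theorem 2.1 and reversal therefore give
$$
Q(R_n'\in F_\delta^*)\ge Q(R_n'\in F_\delta,\ X_{n+1}=\emptyset)\ge e^{-(I(P)+\varepsilon+o(1))V_n}.
$$
The upper bound for $R_n'$ yields $\inf_{F_\delta^*}I\le I(P)+\varepsilon$. Let $\delta,\varepsilon\to0$ and use lower semicontinuity. ∎

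*Proof of Theorem 2.3.* The large deviation principle follows by contraction. By (F1) and the definition of $I$, we may assume that $\mu(\Omega_b)=1$ and that $\mu$ has finite intensity $\rho$.

*Lower bound on $\mathfrak I$.* Let $P_0=\mu$ and $I(P)<\infty$. Relative entropy is jointly convex, so $I$ is convex. By Lemma 8.1 we may replace $P$ by $(P+P^*)/2$, for which $P^+=P^-$.

For bounded measurable $s$, apply (5.1) with $u=s+\log(b\vee\delta)$ and $v=-s$. Since $u+v\ge\log b$, letting $\delta\to0$ gives
$$
I(P)\ge\mu[b(1-e^s)]+\mu^![1-e^{-s}].
$$
Optimising pointwise and truncating shows that the supremum over $s$ is $\mathfrak h(b\mu,\mu^!)$.

*Upper bound on $\mathfrak I$.* Let $\mu_A$ be the law of $\eta|_A$. Let $B(d\eta,dx)=\mu_A(d\eta)b(x,\eta)\mathbf 1_A(x)\,dx$, and let $D$ be the reduced Campbell measure of $\mu_A$. We truncate the geometric mean used in [JKSZ]:
$$
J=\min\{\sqrt{BD},\,mB,\,mD\}.
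$$
Let a point $x$ be added to $\eta$ at rate $b\,dJ/dB$, and removed from $\eta+\delta_x$ at rate $dJ/dD$. These rates are bounded by $m$ and satisfy detailed balance for $\mu_A$. Since $J[1]\le\sqrt\rho\,|A|$, the stationary process is a box law $W_a$ with constant $\rho\vee\sqrt\rho$.

Girsanov's formula and $J\le\sqrt{BD}$ give
$$
\operatorname{cost}(W_a)=\int\log\Big(\frac{dJ}{dB}\frac{dJ}{dD}\Big)dJ+B[1]+D[1]-2J[1]\le\mathfrak h(B,D)+1
$$
for $m$ large enough.

Let $B'$ be the image of $\mu(d\eta)b(x,\eta)\mathbf 1_A(x)\,dx$ under restriction of $\eta$ to $A$. Stationarity and data processing give $\mathfrak h(B',D)\le|A|\,\mathfrak h(b\mu,\mu^!)$. By (2.1), $\mathfrak h(B,B')\le|B-B'|[1]=o(|A|)$. Since $\sqrt{\mathfrak h}$ is a metric,
$$
\limsup_a\operatorname{cost}(W_a)/a^d\le\mathfrak h(b\mu,\mu^!).
$$
Apply Proposition 4.2 to bounded Lipschitz functions of $\omega_0$, and compare with the upper bound on small closed neighbourhoods of $\mu$. Lower semicontinuity gives $\mathfrak I(\mu)\le\mathfrak h(b\mu,\mu^!)$.

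*Zeros.* If $\mathfrak I(\mu)=0$, then $\mu^!=b\mu$, which is the Georgii–Nguyen–Zessin equation. Conversely, iterating this equation and using (B2) bounds the $k$-th correlation function of $\mu$ by $c^{-k}m_k$. So any solution has finite intensity and is carried by $\Omega_b$, and hence is a zero. ∎

## 9. Counterexamples

### 9.1. Dense initial configurations

*Proof of Theorem 2.2.* There are $\varepsilon\in(0,1)$, $c_1>0$ and a subsequence along which $\Lambda_n$ contains $k_n\ge c_1|\Lambda_n|$ disjoint closed balls of radius $r_0$, each with more than $e^{\varepsilon T_n}$ old particles. Put $c_2=c_1\varepsilon|B_{r_0}|/4$. Given $P\in\mathcal P$, choose $m$ so large that the open set
$$
G=\{P':P_0'(\eta(\overline{B_{2r_0}})\ge m)<c_2\}
$$
contains $P$.

If $R_n\in G$, then at least half of the balls have fewer than $m$ old particles at time $\varepsilon T_n/2$. By independence and the binomial Chernoff bound, this has probability at most $2^{k_n}\exp(-k_ne^{\varepsilon T_n/2}/16)$ for large $n$. This is superexponentially small at speed $V_n$.

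The lower bound would thus force any rate function to be identically infinite, which contradicts the upper bound for the whole space. ∎

### 9.2. An obstruction from reversibility

We now prove Theorem 2.4. Both rates have the form $b=e^{-\beta\mathfrak e}$, where $\mathfrak e(x,\eta)$ is the energy needed to add $x$ to $\eta$ for a stable, continuous Hamiltonian of finite range. In finite volume the dynamics is symmetric for the Gibbs measure and has finite mean jump rate. It is therefore non-explosive and reversible, by the argument of [JKSZ, Lemma 9.4].

**Lemma 9.1.** *Suppose that some $P\in\mathcal P$ satisfies:*

*(P1) $H(P)<\infty$;*

*(P2) almost surely $\mathfrak e(x,\omega_t)\ge0$ for all $x,t$, and $\mathfrak e(x,\omega_{t-})=0$ at every birth;*

*(P3) deaths with $\mathfrak e(x,\omega_t)\ge1$ have positive intensity.*

*Then the conclusion of Theorem 2.4 holds for all large $\beta$.*

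*Proof.* By (P2), $I(P)\le H(P)$ for every $\beta>0$. Take a non-zero continuous $g\ge0$ supported in the unit cube. Let $O$ be the set of paths for which
$$
\int g(x)\big(\mathfrak e(x,\omega_t)-\tfrac12\big)^+(\omega_{t-}-\omega_t)(dx)>0\quad\text{for some }t\in(0,1).
$$
This set is open, and $P(O)=2p>0$. So $G=\{P':P'(O)>p\}$ is an open neighbourhood of $P$ that does not depend on $\beta$.

Shifts near $\partial\Delta_n$ have volume $o(V_n)$, and each death accounts for volume at most $1$ among the others. For large $n$, the event $R_n\in G$ thus requires at least $pV_n/2$ deaths in $\Delta_n$ with $\mathfrak e>1/2$.

For a reversible initial law, the number of such deaths has the same distribution as the number $N$ of births with $\mathfrak e>1/2$. The compensator of $N$ is at most $e^{-\beta/2}V_n$, so $e^{\beta N/2}$ has mean at most $e^{V_n}$. Hence $R_n\in G$ has probability at most $e^{(1-\beta p/4)V_n}$. Take $\beta>4(1+H(P))/p$.

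By stability, the Gibbs measure in $\Lambda_n$ gives mass $e^{-O(|\Lambda_n|)}$ to $\emptyset$. So the same exponential bound holds from $\emptyset$. In infinite volume it holds for $\nu$-almost every $\xi$, by Markov's inequality and the Borel–Cantelli lemma. ∎

### 9.3. A stationary cascade

*The tree.* We use a version of the classical H-tree in $\mathbb Z^3$. Let $e_k$ run cyclically through the three unit vectors. Let $\ell_k$ be the smallest odd integer that is at least $20+\ell_{k-3}+\ell_{k-6}+\cdots$, where only positive indices occur. Put $\mathcal T_0=\{0\}$ and
$$
\mathcal T_k=\{ie_k:|i|\le\ell_k\}\cup(\mathcal T_{k-1}+\ell_ke_k)\cup(\mathcal T_{k-1}-\ell_ke_k).
$$
The two copies of $\mathcal T_{k-1}$ have distance at least $20$ from the plane $e_k^\perp$. By induction, two segments of $\mathcal T_k$ either meet in a perpendicular T-junction or have distance at least $20$. So $\mathcal T_k$ is a tree, rooted at $0$, with $2^k$ leaves.

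The sums $s_k=\ell_k+\ell_{k-3}+\cdots$ satisfy $s_k\le2s_{k-3}+21$. Hence $s_k=O(2^{k/3})$, and the bounding box of $\mathcal T_k$ has volume of order $2^k$.

Let $\operatorname{ht}(v)$ be the tree distance from $v$ to the leaves below it. Branching occurs at the heights $\lambda_j=\ell_1+\dots+\ell_j$, $j\ge1$, whose parities alternate. With $\lambda_0=0$, say that $v$ has *level* $j$ if $\lambda_{j-1}\le\operatorname{ht}(v)<\lambda_j$. Uniformly in $k$,
$$
\text{the density of vertices of level }j\text{ is }O(2^{-2j/3}).\tag{9.1}
$$

Choose the origin uniformly in the bounding box and take a subsequential local limit, retaining the heights. These are tight by (9.1). We obtain a stationary forest in which every vertex has a parent, leaves have positive density, and (9.1) holds.

*The schedule.* Each vertex will have a *load* $K_v\in\mathbb N$. At an integer time $t$, call $v$ *active* if $\operatorname{ht}(v)+t\equiv0\pmod{10}$. At this time, active vertices hold their full load and the others hold none. During $(t,t+\frac12)$ the children of active vertices are filled. During $(t+\frac12,t+1)$ the active vertices are emptied.

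An active vertex and its children form a *group*. Different groups have distance at least $2$. Indeed, vertices at distance $1$ are parent and child, and the heights of vertices at distance $\sqrt2$ differ by $2$.

*Randomisation.* Filling or emptying $v$ will involve at most $2K_v$ births and deaths. They occur at independent uniform times in consecutive slots of equal length. Particles sit at independent uniform positions in balls of a fixed small radius around prescribed sites, and a dying particle is chosen uniformly from its ball. Uniform shifts in a lattice cell and in $[0,10)$ produce a law $P\in\mathcal P$.

*Entropy.* Let $\bar n(p)$ be the maximal number of particles attached to the lattice point $p$, and put $K_p=1$ off the forest. Condition on the forest and the shifts, and enlarge a window to whole balls and whole time steps. This can only increase its conditional relative entropy.

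In the log-density with respect to the free evolution, each event at $p$ contributes at most $C\log(2K_p)$. The remaining terms are the space-time volume and the time integral of the particle number. By convexity and (F1),
$$
H(P)\le C\,\mathrm E\big[1+\bar n(0)+K_0\log(2K_0)\big].\tag{9.2}
$$

### 9.4. A bounded birth rate

*Proof of Theorem 2.4(a).* Let $\chi\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,0.01]$ and to $0$ on $[0.02,\infty)$. For finite $\eta$, put
$$
n_y(\eta)=\sum_{x\in\eta}\chi(|x-y|),\qquad\mathcal E(\eta)=\sup\sum_i\big(2^{n_{y_i}(\eta)}-1\big),
$$
where the supremum runs over finite families $(y_i)$ with mutual distances greater than $1$. The function $\mathcal E$ is non-decreasing in $\eta$ and continuous in the positions. It is additive over parts at distance greater than $1.04$. Moreover $\mathcal E(\delta_x)=1$ and $\mathcal E(\eta)<2^{|\eta|}$.

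Call a configuration *$s$-connected* if joining points at distance at most $s$ gives a connected graph. Treating multiple points as distinct, let
$$
\Phi_0(\gamma)=\sum_{\gamma'\subset\gamma}(-1)^{|\gamma\setminus\gamma'|}\mathcal E(\gamma').
$$
Then $|\Phi_0(\gamma)|\le4^{|\gamma|}$. By additivity, $\Phi_0(\gamma)=0$ unless $\gamma$ is $1.1$-connected.

Choose continuous translation-invariant functions $\chi_0(\gamma),\chi_1(\gamma)\in[0,1]$ such that:

- $\chi_0=1$ if $\operatorname{diam}\gamma\le1.5$, and $\chi_0=0$ if $\operatorname{diam}\gamma\ge2$;
- $\chi_1=1$ if $\gamma$ is $1.1$-connected with diameter in $[1.5,8]$;
- $\chi_1=0$ unless $\gamma$ is $1.15$-connected with diameter in $[1.4,9]$.

Define
$$
\Phi(\gamma)=\chi_0(\gamma)\Phi_0(\gamma)+8^{|\gamma|}\chi_1(\gamma),\qquad\mathfrak e(x,\eta)=\sum_{\gamma\subset\eta\text{ finite}}\Phi(\gamma+\delta_x).
$$
This energy is continuous and has finite range.

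We check that $\mathfrak e\ge0$, which gives stability and $b\le1$. Let $\mathcal C$ be the $1.1$-component of $x$ in $\eta+\delta_x$. If $\operatorname{diam}\mathcal C\le1.5$, then the $\Phi_0$ terms sum to $\mathcal E(\mathcal C)-\mathcal E(\mathcal C-\delta_x)\ge0$.

Otherwise, let $\gamma^*$ be the $1.1$-component of $x$ among the points within distance $4$ of $x$. Its diameter lies in $[1.5,8]$, and it contains every set that contributes a $\Phi_0$ term. These terms total at least $-8^{|\gamma^*|}$, which is compensated by the $\chi_1$ term of $\gamma^*$.

Now scale the forest by $0.6$, use balls of radius $0.01$, and let $K_v$ be the level of $v$. Filling consists of $K_v$ births at $v$, and emptying of $K_v$ deaths. Then (9.1) and (9.2) give (P1).

The particles of one group have diameter at most $1.22$, and those of different groups have distance at least $1.18$. So at a birth, $\mathfrak e$ is the increment of $\mathcal E$ within the group.

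During filling, the active vertex holds $K_v$ points. A family $(y_i)$ cannot collect points both at this vertex and at a child. There is either one child of load $K_v$, or there are two of load $K_v-1$. Since $2(2^{K_v-1}-1)<2^{K_v}-1$, the group has $\mathcal E=2^{K_v}-1$ throughout the filling. This proves (P2).

The single particle at a leaf dies with $\mathfrak e=1$, which gives (P3). Lemma 9.1 applies. ∎

### 9.5. A superstable pair potential

*Proof of Theorem 2.4(b).*

*Step 1: The potential.* Let $\varphi$ be continuous and even, with the following values:

- $\varphi=M$ on $\{|y|\le0.4\}$, and $\varphi\ge0$ on $\{|y|\le0.5\}$;
- $\varphi=-1$ within distance $0.002$ of the six unit vectors, and $-1\le\varphi\le0$ within distance $0.01$ of them;
- $\varphi=0$ elsewhere.

If $n_u$ are the particle numbers in a grid of cubes of side $0.2$, the pair energy is at least $\frac M2\sum n_u(n_u-1)-\frac{C_0}2\sum n_u^2$ for an absolute constant $C_0$. Fix an integer $M>\max\{C_0,288\}$. Then $\varphi$ is superstable. We take $\mathfrak e(x,\eta)=\sum_{y\in\eta}\varphi(y-x)$ and $\phi=\beta\varphi$.

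Each $p\in\mathbb Z^3$ carries four sites $(p,j)$, located at $p+(j/10,0,0)$ for $j=0,1,2,3$. All particles will lie within $0.001$ of a site. Let $n(p,j)$ be the occupation numbers and $n(p)=\sum_jn(p,j)$. Writing $q\sim p$ for lattice neighbours, put
$$
g(p,j)=Mn(p)-\sum_{q\sim p}n(q,j).
$$
If $x$ is attracted by some particle, then $x$ lies within $0.011$ of a unique site $(p,j)$, and $\mathfrak e(x,\eta)\ge g(p,j)$. If $x$ lies within $0.001$ of $(p,j)$, then $\mathfrak e(x,\eta)=g(p,j)$. So (P2) holds provided $g\ge0$ everywhere and $g=0$ at each birth.

*Step 2: The loads.* Let
$$
K_v=2^{\#\{i\ge1\,:\ \operatorname{ht}(v)-\lambda_i\text{ is positive and odd}\}}.
$$
If $v$ is not a leaf and $v^\uparrow$ is its parent, then
$$
K_{v^\uparrow}=\sum_{u\text{ child of }v}K_u.\tag{9.3}
$$
Because the parities of the $\lambda_i$ alternate, $K_v\le2^{j/2}$ at level $j$. By (9.1), $K_0\log(2K_0)$ has finite mean.

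Put $N(p)=\max_v\lceil K_v2^{-\|p-v\|_1}\rceil$. Then $N$ has finite mean, $N(v)\ge K_v$, and $1\le N(q)\le2N(p)$ for $q\sim p$.

*Step 3: The particles.* Each vertex $v$ has $N(v)$ mobile particles. Its current load $\tau_v$ sits at $(v,0)$. The rest sit at a reservoir site $(v,j(v))$, where $j(v)\in\{1,2\}$ records the parity of $\operatorname{ht}(v)$.

Filling and emptying each consist of $K_v$ transfers between these two sites. A transfer is a birth at the target followed by a death at the source. Thus $n(v)\in\{N(v),N(v)+1\}$ at all times.

Within distance $2$ of $v$, the forest lies in a coordinate plane. Stepping out of this plane gives a neighbour $q(v)$ of $v$ that is outside the forest and adjacent to no other vertex. We add the following immortal particles:

- $24N(p)$ at $(p,3)$, for every $p$ outside the forest;
- $MN(v)-K_{v^\uparrow}$ at $(q(v),0)$, for every vertex $v$;
- $MN(v)$ at $(q(v),j(v))$, for every vertex $v$.

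Then $\bar n(p)\le CN(p)$, so (9.2) gives (P1).

*Step 4: The energies.* Let $p$ lie outside the forest. Each site of a neighbour holds at most $4MN(p)$ particles, whereas $n(p)\ge24N(p)$. Hence $g(p,j)\ge0$.

Now let $v$ be a vertex. At its two unused sites, the sum over neighbours is at most $288N(v)$, so $g\ge0$ there. Adjacent vertices use different reservoir sites. Therefore
$$
\begin{aligned}
g(v,j(v))&=M\big(n(v)-N(v)\big),\\
g(v,0)&=M\big(n(v)-N(v)\big)+K_{v^\uparrow}-\tau_{v^\uparrow}-\sum_{u\text{ child of }v}\tau_u.
\end{aligned}
$$
The parent and the children of $v$ are never loaded at the same time. By (9.3), both expressions are non-negative.

Just before each birth, $n(v)=N(v)$. While $v$ is being filled, its parent is full and its children are empty. So every birth occurs at $g=0$, which proves (P2).

When a leaf $v$ is emptied, its parent is empty. Just after each death at $(v,0)$, we have $g(v,0)=K_{v^\uparrow}\ge1$. This proves (P3), and Lemma 9.1 completes the proof. ∎
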